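# Monotone learning under general loss functions via score-aligned updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner is monotone if its expected risk never increases with the sample size. Every classifier can be made monotone, but the corresponding problem for other losses has remained open. For any bounded loss, we show that a consistent monotone learner exists if and only if some consistent learner never does worse than it did at the start. The proof uses a linear score update whose expected effect is exactly a nonpositive quadratic form. It follows that every learner can be made monotone under every bounded prediction loss with finite covering numbers, at a cost of order $\sqrt{\log n/n}$ in finite dimension. We then treat unbounded losses. We construct a deterministic, universally consistent regression estimate whose mean squared error is nonincreasing whenever $\mathbb EY^2<\infty$. We obtain monotone consistent estimators within misspecified linear models and exponential families. Finally, every density estimator can be made monotone in Kullback–Leibler risk, at the cost of a constant fraction of the sample and an additive $6/n$.

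## 1 Introduction

More data can make standard estimators worse, even on average. Least squares, least absolute deviations, hinge-loss minimization and Gaussian variance estimation all show this behavior at arbitrarily large sample sizes (Loog et al., 2019). Devroye et al. (1996, Problem 6.16) conjectured that no universally consistent classifier avoids it. Pestov (2022) refuted the conjecture, and Bousquet et al. (2022) showed that every classifier can be converted into a monotone one with similar risk.

Both solutions concern the zero-one loss. The monotonicity problem of Viering et al. (2019) is posed for general losses, and Loog et al. (2019) ask when monotone behavior is possible at all. Bousquet et al. leave the extension to other losses open. In this paper, we give a necessary and sufficient condition for bounded losses, and we solve the conversion problem for regression, density estimation and all prediction losses with finite covering numbers.

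Our starting point is an idea of de Punder et al. (2024), developed for time-series filters. They update a parameter with one draw and evaluate it on an independent draw. To first order, the change in expected risk is then the inner product of the expected update and the expected gradient. If the update is a predetermined positive definite matrix times the score, this product has the right sign under every true law. Their guarantee does not give a monotone learner, because the second-order remainder restricts the step size in a way that depends on the unknown law.

We remove the remainder by applying the idea to mixing weights. Let $w$ be a distribution on finitely many hypotheses, let $\ell(z)$ be their vector of losses, and let $R=\mathbb E\ell(Z)$. Consider the update
$$
w'=w-\eta\,\Gamma(w)\,\ell(Z),\qquad \Gamma(w)=\operatorname{diag}(w)-ww^\top\succeq0 . \tag{1}
$$
The risk $R^\top w$ is linear in $w$, so the first-order term is exact:
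$$
\mathbb E[R^\top w']-R^\top w=-\eta\,R^\top\Gamma(w)R\le0. \tag{2}
$$

A learner must also admit hypotheses that it discovers from the data, and these may be worse than the current mixture. We therefore take their weight from a reserve placed on the learner's initial output. Theorem 1 shows that this is harmless whenever the original learning curve stays below its initial value, however much it oscillates. Theorem 2 treats locally bounded losses, and Theorem 3 gives the conversion for prediction problems.

For unbounded losses, update (1) need not keep the weights positive. We clip the step, which leaves a remainder, and we bound all future remainders by a quantity that can be estimated without bias from the first two observations. A shrinking perturbation then pays for them in advance. This yields Theorems 4 and 5, and a variant yields Theorem 6. Table 1 gives an overview.

**Table 1: Monotonicity guarantees.**

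| Loss | Reference | Monotone in expectation | Scope |
|---|---|---|---|
| Zero-one, binary | Pestov (2022) | exactly | one consistent rule |
| Zero-one, multiclass | Bousquet et al. (2022) | exactly | converts any learner |
| Bounded | Mhammedi (2021) | up to an additive error | converts a base learner |
| Gaussian or Gamma log loss | Sellke and Yin (2025) | exactly | correct specification |
| Bounded | Theorem 1, Corollary 1 | exactly | characterization |
| Locally bounded | Theorem 2 | exactly | countable or separable classes |
| Bounded, finite covers | Theorem 3 | exactly | converts any learner |
| Squared, unbounded | Theorem 4 | exactly | converts any learner |
| Linear or exponential model | Theorem 5, Corollary 4 | exactly | misspecified, within the model |
| Logarithmic | Theorem 6 | exactly | converts any learner |

**Related literature.** Three lines of work are relevant. First, the papers in Table 1 are the closest in aim; we compare results in Section 5. Patil et al. (2022) study risk monotonization in proportional asymptotics, whereas we require an inequality at each finite sample size.

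Second, update (1) is not new. It is a stochastic replicator step and a version of the Prod algorithm (Cesa-Bianchi et al., 2007; Gaillard et al., 2014), whose logarithmic potential argument we use. Expected improvement as in (2), over a fixed finite set of actions, is known as absolute expediency (Lakshmivarahan and Thathachar, 1973; Börgers et al., 2004). Summable weights for arriving experts appear in Mourtada and Maillard (2017).

Third, we take two devices from Bousquet et al. (2022): cyclic shifts of predictions, and degrading a learner on purpose to leave room for later errors. Theorem 6 also uses the progressive mixture rule (Barron, 1987; Yang, 2000; Catoni, 2004).

**Notation.** Logarithms are natural, $u_+=\max\{u,0\}$, and $\mathsf{KL}$ is the Kullback–Leibler divergence. For a nonzero finite measure $W$, we write $\overline W$ for its normalization. The letter $c$ denotes constants that may change between uses.

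## 2 Monotone learners under bounded losses

Section 2.1 defines the update, Section 2.2 gives the characterization, and Section 2.3 relaxes boundedness.

### 2.1 Preliminaries

Let $Z,Z_1,Z_2,\dots$ be independent with law $P$ on a measurable space $\mathcal Z$, and put $S_n=(Z_1,\dots,Z_n)$. Let $\mathcal H$ be a measurable space of hypotheses and let $\ell(h,z)$ be a jointly measurable loss. Write $R(h)=\mathbb E\ell(h,Z)$ and $R^*=\inf_hR(h)$. For a distribution $\rho$ on $\mathcal H$, the symbols $\ell(\rho,z)$ and $R(\rho)$ denote averages over $h\sim\rho$.

A learner $A$ assigns measurably to each sample $S_n$ a distribution $A_n$ on $\mathcal H$. It is deterministic if each $A_n$ is a point mass. When hypotheses are functions, we require outputs to be jointly measurable in the sample, the random seed and the argument. The learning curve is
$$
r_n(A)=\mathbb E\,R(A_n).
$$

**Definition 1.** Fix $N\ge0$. At the law $P$, a learner $A$ is

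- *monotone from $N$* if $r_{n+1}(A)\le r_n(A)$ for all $n\ge N$;
- *anchored from $N$* if $r_n(A)\le r_N(A)$ for all $n\ge N$;
- *consistent* if $r_n(A)\to R^*$.

We omit "from $N$" when $N=0$. A property holds on a class $\mathcal P$ if it holds at each $P\in\mathcal P$.

The strongest notion in Loog et al. (2019), global monotonicity, takes $N=1$. Anchoring is weaker than monotonicity, since it does not compare $r_n$ with $r_{n+1}$ for any $n>N$.

**Definition 2 (Linear score update).** For a finite measure $W$ on $\mathcal H$, let
$$
(T_{\eta,z}W)(\mathrm dh)=\big\{1+\eta\,[\ell(\overline W,z)-\ell(h,z)]\big\}\,W(\mathrm dh),\qquad T_{\eta,z}0=0 .
$$

**Lemma 1.** Suppose that $W$ is carried by a set of hypotheses on which $\ell$ is bounded and $\eta|\ell(h,z)-\ell(g,z)|\le1/2$. Then $T_{\eta,z}W$ is a positive measure with the same mass as $W$, and
$$
\mathbb E\int R\,\mathrm d(T_{\eta,Z}W)=\int R\,\mathrm dW-\eta\,W(\mathcal H)\operatorname{Var}_{\overline W}(R),
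$$
where the last term is read as zero if $W=0$.

All proofs are in Appendix A.

### 2.2 Main result: Every anchored learner can be made monotone

Let $0\le\ell\le1$. Fix a learner $B$, an integer $N\ge0$ and deterministic learning rates $\eta_t\in(0,1/2]$. Define the reserve $v_n=(N+1)/(n+1)$. Starting from $W_N=0$, set
$$
W_n=T_{\eta_n,Z_n}W_{n-1}+(v_{n-1}-v_n)B_n,\qquad M_n=W_n+v_nB_N . \tag{3}
$$
The mass of $W_n$ is $1-v_n$, so $M_n$ is a probability measure. For $n<N$, put $M_n=B_n$. The learner $M$ only reweights outputs of $B$, so it stays in the same hypothesis class.

**Theorem 1.** Let $0\le\ell\le1$. The learner (3) satisfies the following at every $P$.

(a) For $n>N$,
$$
r_n(M)-r_{n-1}(M)=-\eta_n(1-v_{n-1})\,\mathbb E\operatorname{Var}_{\overline W_{n-1}}(R)+(v_{n-1}-v_n)\big\{r_n(B)-r_N(B)\big\}.
$$
Hence $M$ is monotone from $N$ wherever $B$ is anchored from $N$.

(b) Let $N<m<n$, and let $\rho$ be a distribution on $\mathcal H$ that may depend on $P$ and $S_m$. With $r=\mathbb ER(\rho)$ and $K=\mathbb E\,\mathsf{KL}(\rho\Vert B_m)$,
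$$
r_n(M)\le r+v_m+2\,\frac{K+2\log(m+1)+2r\sum_{t=m+1}^n\eta_t^2}{\sum_{t=m+1}^n\eta_t}. \tag{4}
$$

Taking $\rho=B_m$ in (4) shows that $M$ competes with $B$. Other choices show that $M$ also competes with any part of $B_m$ whose weight is not too small. It is therefore enough that $B$ is occasionally good.

**Corollary 1.** For any bounded loss, class $\mathcal P$ and $N\ge0$, the following are equivalent.

(i) Some learner is consistent and monotone from $N$ on $\mathcal P$.

(ii) Some learner is consistent and anchored from $N$ on $\mathcal P$.

(iii) Some learner $B$ is anchored from $N$ on $\mathcal P$, and for each $P\in\mathcal P$ and $\varepsilon>0$ there is $k\ge N$ with
$$
\mathbb E\,B_k\{h:R(h)\le R^*+\varepsilon\}>0 .
$$

The equivalence also holds with consistency uniform over $\mathcal P$, provided that in (iii) both $k$ and a positive lower bound on the probability depend only on $\varepsilon$.

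A learner that always outputs a fixed prior is anchored. This gives an exactly monotone learner with a PAC-Bayesian bound.

**Corollary 2.** Let $0\le\ell\le1$ and let $\pi$ be a distribution on $\mathcal H$. There is a learner $M$, monotone at every $P$, such that for all $n\ge2$ and an absolute constant $c$,
$$
r_n(M)\le\inf_\rho\Big\{R(\rho)+c\,\frac{\mathsf{KL}(\rho\Vert\pi)+\log n}{\sqrt{n\log n}}\Big\}.
$$
There is also a learner, monotone at every $P$, with $r_n\le c\{\mathsf{KL}(\rho\Vert\pi)+\log n\}/n$ whenever $R(\rho)=0$.

### 2.3 Extension to locally bounded losses

In many models the loss has no common bound, although each hypothesis has its own.

**Assumption $\mathcal{LB}$.** The hypotheses $h_1,h_2,\dots$ satisfy $\sup_z|\ell(h_i,z)-\ell(h_1,z)|<\infty$ for each $i$.

**Theorem 2.** Under Assumption $\mathcal{LB}$, there is a learner $M$ supported on $\{h_i\}$ such that, at every $P$ with $\mathbb E|\ell(h_1,Z)|<\infty$, it is monotone and $r_n(M)\to\inf_iR(h_i)$.

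The learner applies the update to a slowly growing set of hypotheses and leaves the other weights unchanged. Since the update preserves mass, enlarging this set has no cost.

## 3 Upper bounds for the cost of monotonicity

Now let $Z=(X,Y)$ and $\ell(h,z)=L(h(x),y)$, where $L:\mathcal A\times\mathcal Y\to[0,1]$ and $h$ is any measurable predictor with values in an action space $\mathcal A$. The covariate space is arbitrary.

**Assumption $\mathcal{TB}$.** For each $j\ge1$ there are finitely many actions $a_{j,0},\dots,a_{j,C_j-1}$ and a measurable map $i_j$ such that
$$
\sup_y|L(a,y)-L(a_{j,i_j(a)},y)|\le2^{-j}\qquad\text{for all }a\in\mathcal A .
$$

This total boundedness condition concerns only the loss. It does not restrict the complexity of the predictors. Define
$$
\delta_n=\min_{j\ge1}\Big\{2^{-j}+\sqrt{\frac{j+\log C_j+\log(en)}{n}}\Big\},
$$
which tends to zero.

**Theorem 3.** Under Assumption $\mathcal{TB}$, every learner $A$ can be converted into a learner $M$ that is monotone at every $P$ and satisfies
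$$
r_n(M)\le\min_{1\le i\le n/2}r_i(A)+20\,\delta_n,\qquad n\ge2 .
$$

The proof rounds the output of $A$ to a cover and applies a random cyclic shift. The resulting learner has constant risk, so it is anchored. Theorem 1 then recovers the unshifted predictor.

Taking $j=\lceil\log_2n\rceil$ gives three special cases:

- With finitely many actions, $\delta_n=O(\sqrt{\log(n|\mathcal A|)/n})$.
- With finitely many labels and arbitrary actions, $C_j\le2^{j|\mathcal Y|}$ and $\delta_n=O(\sqrt{|\mathcal Y|\log n/n})$.
- For a loss that is Lipschitz on a bounded set $\mathcal A\subset\mathbb R^d$, uniformly in $y$, we get $\delta_n=O(\sqrt{d\log n/n})$.

## 4 Unbounded losses

Sections 4.1–4.3 use a clipped version of (1). Section 4.4 uses the score of a mixture density.

### 4.1 Clipped updates

Set $Z_1,Z_2$ aside, and write $Z_i'=Z_{i+2}$ and $k_j=2^{j-1}$. At stage $j\ge1$ we hold a current hypothesis $f_{j-1}$ and a candidate $g_j$, both computed from $Z_1',\dots,Z'_{k_j}$. Define
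$$
\xi_j(z)=\ell(f_{j-1},z)-\ell(g_j,z),\qquad \Delta_j=R(f_{j-1})-R(g_j).
$$
Let $\Delta_j+e_j$ be the average of $\xi_j$ over the next $k_j$ observations. For a given $\beta_j>0$, the new hypothesis $f_j$ gives $g_j$ the weight
$$
\lambda_j=\min\{1,(\Delta_j+e_j)_+/\beta_j\}. \tag{5}
$$
This is done either by a random choice or, for a convex loss, by averaging the two hypotheses. In both cases the conditional expected risk of $f_j$ is at most
$$
R(f_{j-1})-\lambda_j\Delta_j=R(g_j)+(1-\lambda_j)\Delta_j. \tag{6}
$$

**Lemma 2.** The weight (5) satisfies
$$
-\lambda_j\Delta_j\le\beta_j^{-1}\min\{e_j^2/4,\ |\Delta_j||e_j|\},\qquad (1-\lambda_j)\Delta_j\le\beta_j+|e_j| .
$$

In Sections 4.2 and 4.3 we write $\tau_j=\sum_{i>j}\beta_i$. For $n\ge4$, we let $j=j(n)$ be the largest integer with $2^j\le n-2$, so that $k_j>(n-2)/4$. For $n\le3$, we put $j(n)=0$.

### 4.2 Squared loss

Let $(X,Y)\in\mathbb R^d\times\mathbb R$ and $\ell(h,z)=(y-h(x))^2$. Choose nondecreasing truncation levels $b_j\ge1$ for which $\beta_j=b_j^22^{-j/2}$ is summable.

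**Theorem 4.** Every learner $A$ can be converted into a learner $M$ such that, at every $P$ with $\mathbb EY^2<\infty$, it is monotone from $1$ and
$$
r_n(M)\le r_{k_j}(A)+\mathbb E(|Y|-b_j)_+^2+144\,(1+\mathbb EY^2)\,\tau_{j-1},\qquad n\ge4 .
$$
If $A$ is deterministic, so is $M$.

No bound on $\mathbb EY^2$ needs to be known. We obtain the regression counterpart of Pestov's theorem.

**Corollary 3.** There is a deterministic regression estimate $\hat h_n$ such that, for every law with $\mathbb EY^2<\infty$, the sequence
$$
\mathbb E\big(\hat h_n(X)-\mathbb E[Y\mid X]\big)^2,\qquad n=1,2,\dots,
$$
is finite, nonincreasing and converges to zero.

### 4.3 Learning within a given model

The next result keeps the output inside $\mathcal H$. It requires an envelope and a way to increase the loss by a prescribed amount.

**Assumption $\mathcal{EP}$.** There are measurable functions $F\ge1$ and $G\ge0$, nonempty sets $\mathcal H_1\subseteq\mathcal H_2\subseteq\cdots$ with union $\mathcal H$, and constants $b_j>0$ such that:

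(i) $|\ell(h,z)-\ell(g,z)|\le b_jF(z)\sqrt{G(z)}$ for all $h,g\in\mathcal H_j$ and all $z$;

(ii) for each $h\in\mathcal H$ and $s\ge0$ there is a finitely supported distribution $\nu(h,s)$ on $\mathcal H$, measurable in $(h,s)$, with $\ell(\nu(h,s),z)=\ell(h,z)+sG(z)$ for all $z$.

**Theorem 5.** Let Assumption $\mathcal{EP}$ hold. Fix $p>2$ and $f_0\in\mathcal H_1$, put $\gamma=1/2-1/p$, and suppose that $\beta_j=b_jk_j^{-\gamma/2}$ is summable. Let $A$ be a learner with $A_{k_j}$ supported on $\mathcal H_j$ for each $j$. Then there is a learner $M$ on $\mathcal H$ with the following property. At every $P$ under which $F^p$, $G$ and $\ell(f_0,\cdot)$ are integrable, $M$ is monotone from $1$ and
$$
r_n(M)\le r_{k_j}(A)+3\,(1+\mathbb EG\,\mathbb EF^p)\,\tau_{j-1},\qquad n\ge4 .
$$

Part (ii) of the assumption cannot simply be dropped. The following proposition adapts the contamination argument of Bahadur and Savage (1956).

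**Proposition 1.** Let $\mathcal H=[-1,1]$, $\mathcal Z=\mathbb R$ and $\ell(h,z)=(z-h)^2$. For no $N$ is there a learner that is consistent and monotone from $N$ on all finitely supported laws.

### 4.4 Logarithmic loss

Let $\mu$ be a $\sigma$-finite measure on $\mathcal Y$, and suppose some set $E$ has $\mu(E)>0$ and $\mu(E^c)>0$. Hypotheses are conditional $\mu$-densities $q(y\mid x)$. If $P$ has conditional density $p$, we use the risk
$$
R(q)=\mathbb E\,\mathsf{KL}\big(p(\cdot\mid X)\,\Vert\,q(\cdot\mid X)\big)\in[0,\infty].
$$
This covers density estimation, where $X$ is constant, and classification under cross-entropy.

**Theorem 6.** Every learner $A$ can be converted into a learner $M$ such that, at every $P$ with a conditional $\mu$-density, it is monotone and
$$
r_n(M)\le r_m(A)+\frac6n,\qquad m=2^{\lfloor\log_2n\rfloor-1}>\frac n4,\quad n\ge2 .
$$

There are no moment or density-ratio conditions. Any risk bound of order $n^{-\alpha}$ with $\alpha\le1$ is preserved up to a constant. The construction updates mixture weights by Bayes' rule, which is the step $w'=w+\Gamma(w)\nabla_w\log(w^\top q)$ with the same matrix as in (1).

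## 5 Comparison to related monotonicity guarantees

**Bousquet et al. (2022).** For the zero-one loss, they prove $r_n(M)\le r_m(A)+O(\sqrt{\log n/n})$ for some $m\ge n/30-1$. Their construction needs a symmetric class around each hypothesis on which empirical risk minimization is itself monotone. Identity (2) removes this requirement, and with it the need for symmetry of the loss. Theorem 3 attains the same order in $n$ for the three families in Section 3, and it competes with all sample sizes up to $n/2$ at once. For the zero-one loss itself, their bound has the advantage of not depending on the number of labels.

**Mhammedi (2021).** For bounded losses, his learner is monotone with high probability, and in expectation up to an additive error. Corollary 2 has no such error. His results also cover dependent data and rates under Bernstein conditions, which we do not pursue.

**Pestov (2022) and Sellke and Yin (2025).** Pestov's rule is deterministic and applies to binary labels. Corollary 3 is also deterministic and allows all square-integrable responses. Sellke and Yin show that maximum likelihood is monotone in correctly specified Gaussian and Gamma models. Under misspecification, maximum likelihood can fail to be monotone (Loog et al., 2019); Corollary 4 below supplies estimators that are.

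## 6 Examples

### 6.1 Locally bounded losses

Let $\mathcal H\subseteq\mathbb R^d$, let $\mathcal Z$ be a compact metric space, and let $\ell$ be continuous. Then $R$ is continuous, and any countable dense subset of $\mathcal H$ satisfies Assumption $\mathcal{LB}$. Theorem 2 gives a learner within $\mathcal H$ that is monotone and consistent at every law. On compact domains, this covers all four problems for which Loog et al. (2019) prove that empirical risk minimization is not monotone from any $N$. Convexity is not needed.

Next, let $X\in\mathbb R^d$ and let $L(a,y)\ge0$ be Lipschitz in $a\in\mathbb R$, uniformly in $y$. Examples are the absolute, quantile, Huber, hinge and logistic losses. Let $\{h_i\}$ consist of $h_1=0$ and the finite rational combinations of indicators of dyadic cubes. Assumption $\mathcal{LB}$ then holds.

Suppose that $\mathbb EL(0,Y)<\infty$. For any $h$ of finite risk, dominated convergence gives $R(h\mathbf 1\{|h|\le b\})\to R(h)$ as $b\to\infty$. The $h_i$ are dense in $L^1(P_X)$, on which $R$ is Lipschitz. Thus $\inf_iR(h_i)$ is the Bayes risk, and Theorem 2 gives a monotone, universally consistent learner.

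### 6.2 Misspecified parametric models on unbounded domains

**Corollary 4.** Fix $p>2$. In each of the following problems, some learner with outputs in the model is consistent and monotone from $1$.

(a) Linear regression, with $\ell(\theta,z)=(y-\theta^\top x)^2$ and $\theta\in\mathbb R^d$, on all laws with $\mathbb E(\|X\|+|Y|)^p<\infty$.

(b) A minimal exponential family with open natural parameter space, sufficient statistic $T$ and log loss $\ell(\theta,z)=\psi(\theta)-\theta^\top T(z)$, on all laws with $\mathbb E\|T(Z)\|^p<\infty$.

Part (b) includes the Gaussian model with unknown mean and covariance. The true law need not belong to the model in either part.

## 7 Conclusion

Under a bounded loss, monotonicity at every sample size is attainable exactly when one can avoid doing worse than at the start. The reason is that a score update on mixing weights has no second-order remainder. For squared and logarithmic losses, the remainder can be paid for in advance, so every learner has a monotone version there too.

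Some questions remain. Apart from Theorem 4 and its corollary, our learners are randomized. We do not know whether the factor $\sqrt{\log n}$ in Section 3 is needed for general losses, or whether Corollary 4 holds with $p=2$. We also do not claim that Assumption $\mathcal{TB}$ is necessary.

## A Proofs of the main results

**Proof of Lemma 1.** The multiplier in Definition 2 is at least $1/2$, and $\ell(\overline W,z)-\ell(h,z)$ integrates to zero under $W$. This gives positivity and preservation of mass. By Fubini's theorem, the expected change in $\int R\,\mathrm dW$ is
$$
\eta\int R(h)\{R(\overline W)-R(h)\}\,W(\mathrm dh)=-\eta\,W(\mathcal H)\operatorname{Var}_{\overline W}(R).\qquad\square
$$

**Proof of Theorem 1.** Put $J_n=\mathbb E\int R\,\mathrm dW_n$. Since $Z_n$ is independent of $W_{n-1}$, Lemma 1 gives
$$
J_n-J_{n-1}=-\eta_n(1-v_{n-1})\,\mathbb E\operatorname{Var}_{\overline W_{n-1}}(R)+(v_{n-1}-v_n)\,r_n(B). \tag{A.1}
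$$
The last term needs no independence, because its coefficient is deterministic. Part (a) follows from $r_n(M)=J_n+v_nr_N(B)$.

For part (b), note that $r_n(B)\le1$, so $J_n+v_n$ is nonincreasing by (A.1). For $m<t\le n$, put $a_t=\mathbb ER(\overline W_{t-1})$. Then
$$
r_n(M)\le J_n+v_n\le J_{t-1}+v_{t-1}\le a_t+v_m. \tag{A.2}
$$

Write $\bar\ell_t=\ell(\overline W_{t-1},Z_t)$ and $x_t(h)=\bar\ell_t-\ell(h,Z_t)$, and let
$$
\Phi(h)=\prod_{t=m+1}^n\{1+\eta_tx_t(h)\}.
$$
Recursion (3) implies $W_n(\mathrm dh)\ge(v_{m-1}-v_m)\Phi(h)B_m(\mathrm dh)$. Since $W_n(\mathcal H)\le1$ and $v_{m-1}-v_m\ge(m+1)^{-2}$, we have $\int\Phi\,\mathrm dB_m\le(m+1)^2$.

The Donsker–Varadhan inequality states that $\int\varphi\,\mathrm d\rho\le\mathsf{KL}(\rho\Vert B_m)+\log\int e^\varphi\,\mathrm dB_m$ for bounded $\varphi$. Apply it to $\varphi=\log\Phi$. We also use $\log(1+u)\ge u-u^2$ for $u\ge-1/2$, and $x_t(h)^2\le\bar\ell_t+\ell(h,Z_t)$. With all sums over $m<t\le n$, this gives
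$$
\sum(\eta_t-\eta_t^2)\,\bar\ell_t-\sum(\eta_t+\eta_t^2)\,\ell(\rho,Z_t)\le\mathsf{KL}(\rho\Vert B_m)+2\log(m+1).
$$
By independence, $\mathbb E\bar\ell_t=a_t$ and $\mathbb E\ell(\rho,Z_t)=r$. Taking expectations and inserting (A.2) yields
$$
\{r_n(M)-v_m-r\}\sum(\eta_t-\eta_t^2)\le K+2\log(m+1)+2r\sum\eta_t^2 .
$$
Since $\eta_t-\eta_t^2\ge\eta_t/2$, inequality (4) follows. $\square$

**Proof of Corollary 1.** Rescale the loss to $[0,1]$. Clearly (i) implies (ii). Under (ii), choose $k\ge N$ with $r_k(B)\le R^*+\varepsilon/2$. By Markov's inequality, the probability in (iii) is at least $1/2$.

Assume (iii). For $N\le k\le n$, let $\overline B_{k,n}$ be the average of the outputs of $B$ on $\lfloor n/k\rfloor$ disjoint blocks of size $k$, with $\overline B_{0,n}=B_0$. Define
$$
B_n'=\sum_{k=N}^n2^{N-k-1}\,\overline B_{k,n}+2^{N-n-1}B_N .
$$
Then $B'_N=B_N$, and $r_n(B')$ is a convex combination of $r_N(B),\dots,r_n(B)$. Hence $B'$ is anchored from $N$. Apply (3) to $B'$ with $\eta_t=1/(2\sqrt t)$. The resulting $M$ is monotone from $N$ by Theorem 1(a).

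Fix $P$ and $\varepsilon$, and let $O=\{h:R(h)\le R^*+\varepsilon\}$. Choose $k$ with $\alpha=\mathbb EB_k(O)>0$, and let $m=\lfloor n/2\rfloor>k$. By Chebyshev's inequality, $\overline B_{k,m}(O)\ge\alpha/2$ except with probability at most $\zeta_m=4/(\alpha\lfloor m/k\rfloor)$. If $k=0$, we may take $\zeta_m=0$.

On this event let $\rho=B'_m(\cdot\mid O)$, and otherwise let $\rho=B_m'$. Then
$$
K\le\log(2^{k+2}/\alpha),\qquad r\le R^*+\varepsilon+\zeta_m .
$$
By (4), $r_n(M)\le R^*+\varepsilon+o(1)$. The $o(1)$ term is controlled by $N$, $k$ and a lower bound on $\alpha$, which proves both versions of (i). $\square$

**Proof of Corollary 2.** Apply Theorem 1 with $N=0$, $B_n\equiv\pi$ and $m=\lfloor n/2\rfloor$. For the first claim take $\eta_t=\min\{1/2,\sqrt{\log(et)/t}\}$. Then $\sum_{t=m+1}^n\eta_t$ is of order $\sqrt{n\log n}$ and $\sum_{t=m+1}^n\eta_t^2=O(\log n)$. For the second claim take $\eta_t=1/2$ and use $r=0$ in (4). $\square$

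**Proof of Theorem 2.** Subtracting $\ell(h_1,z)$ shifts all risks by the same constant. We may therefore assume $|\ell(h_i,\cdot)|\le b_i$, with $1=b_1\le b_2\le\cdots$.

Start from the probability weights $w_0(i)\propto2^{-i}/b_i$. At time $t$, apply $T_{\eta_t,Z_t}$ with $\eta_t=t^{-3/4}/4$ to the restriction of $w_{t-1}$ to
$$
I_t=\{i\le t:b_i\le t^{1/8}\},
$$
and leave the other weights unchanged. Put $M_t=w_t$. The sets $I_t$ increase to $\mathbb N$, so weights outside $I_t$ keep their initial values and all risks are finite. On $I_t$, each multiplier differs from one by at most $t^{-5/8}/2$. By Lemma 1, $r_t(M)$ decreases to a limit $r_\infty\ge-\infty$.

Let $a_t$ be the expected risk of $w_{t-1}$ conditioned on $I_t$. Then
$$
a_t=\frac{r_{t-1}(M)-\sum_{i\notin I_t}w_0(i)R(h_i)}{\sum_{i\in I_t}w_0(i)}\longrightarrow r_\infty .
$$
Fix $i$, and let $t_i$ be the first time at which $i\in I_t$. Using $\log(1+u)\ge u-u^2$,
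$$
0\ge\mathbb E\log w_n(i)\ge\log w_0(i)+\sum_{t=t_i}^n\eta_t\{a_t-R(h_i)\}-\frac14\sum_{t\ge1}t^{-5/4}.
$$
Since $\sum\eta_t=\infty$, it follows that $r_\infty\le R(h_i)$. The reverse bound $r_\infty\ge\inf_iR(h_i)$ is immediate. $\square$

**Proof of Theorem 3.** For a predictor $h$ and $u\in\{0,\dots,C_j-1\}$, define
$$
h_{j,u}(x)=a_{j,\,(i_j(h(x))+u)\bmod C_j}.
$$
Let $B_n$ draw $i$ uniformly from $\{1,\dots,n\}$, then $h\sim A_i$, then $j$ with probability $2^{-j}$, then $u$ uniformly, and output $h_{j,u}$. Define $B_0$ in the same way from a fixed constant predictor $h$.

Given $h$, $j$ and $x$, the prediction is uniform on the $j$th cover. Hence
$$
R(B_n)=\sum_{j\ge1}\frac{2^{-j}}{C_j}\sum_{u=0}^{C_j-1}\mathbb EL(a_{j,u},Y)
$$
for every $n$ and every sample. So $B$ is anchored, and the learner (3) with $N=0$ and $\eta_t=\min\{1/2,\delta_t\}$ is monotone.

The risk bound is trivial if $\delta_n>1/2$, so assume $\delta_n\le1/2$. Let $m=\lfloor n/2\rfloor$, fix $1\le i\le m$, and let $j$ attain the minimum in $\delta_n$. Let $\rho$ be the law of $h_{j,0}$ for $h\sim A_i$. Then $r\le r_i(A)+2^{-j}$ and $\rho\le m2^jC_jB_m$, so
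$$
K+2\log(m+1)\le j+\log C_j+3\log n\le3n\delta_n^2 .
$$
The function $\log(et)/t$ is nonincreasing for $t\ge1$. Therefore $\delta_n\le\eta_t\le\sqrt2\,\delta_n$ for $m<t\le n$, and there are at least $n/2$ such $t$. Also $v_m\le2/n\le2\delta_n^2\le\delta_n$. Substituting in (4) gives
$$
r_n(M)\le r_i(A)+(1+1+12+4\sqrt2)\,\delta_n\le r_i(A)+20\,\delta_n.\qquad\square
$$

**Proof of Lemma 2.** We drop the index $j$. The first inequality is trivial if $\Delta\ge0$. If $\Delta<0$, then $-\lambda\Delta\le|\Delta|(e-|\Delta|)_+/\beta$, and the numerator is at most both $e^2/4$ and $|\Delta||e|$. The second inequality is trivial if $\lambda=1$ or $\Delta\le0$. Otherwise $\Delta+e<\beta$, so $(1-\lambda)\Delta\le\Delta\le\beta+|e|$. $\square$

**Proof of Theorem 4.** Let $\operatorname{sgn}(z,z')\in\{-1,0,1\}$ compare $z$ and $z'$ in the lexicographic order. Define
$$
U=\operatorname{sgn}(Z_1,Z_2)\,(1+|Y_1|+|Y_2|),\qquad D=\mathbb EU^2,\qquad V=\mathbb E(1+|Y|)^2 .
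$$
Antisymmetry gives $\mathbb EU=0$. Moreover, $D\le4V\le8(1+\mathbb EY^2)$.

*Construction.* Put $f_0=0$. Let $g_j$ be the output of $A$ on $Z'_1,\dots,Z'_{k_j}$, truncated to $[-b_j,b_j]$. Put $f_j=(1-\lambda_j)f_{j-1}+\lambda_jg_j$, so that $|f_j|\le b_j$. For $n\ge2$, the learner outputs
$$
x\mapsto f_j(x)+\sigma_jU,\qquad \sigma_j=4\sqrt{\tau_j},\quad j=j(n).
$$
Since $U$ is centered and independent of $f_j$,
$$
r_n(M)=\mathbb ER(f_j)+16\tau_jD. \tag{A.3}
$$

*Monotonicity from $2$.* We have
$$
|\xi_j(z)|=|g_j(x)-f_{j-1}(x)|\,|2y-f_{j-1}(x)-g_j(x)|\le4b_j^2(1+|y|).
$$
It follows that
$$
|\xi_j(z)-\xi_j(z')|\le8b_j^2\,(1+|y|+|y'|)\,\mathbf 1\{z\ne z'\}.
$$
A variance is half the expected squared difference of two independent copies. Conditionally on $f_{j-1}$ and $g_j$, we thus have $\operatorname{Var}\xi_j(Z)\le32b_j^4D$. Dividing by $k_j$ gives $\mathbb Ee_j^2\le64\beta_j^2D$. By (6) and Lemma 2,
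$$
\mathbb ER(f_j)\le\mathbb ER(f_{j-1})+16\beta_jD,\qquad \mathbb ER(f_j)\le\mathbb ER(g_j)+\beta_j(1+8\sqrt D). \tag{A.4}
$$
Since $\tau_{j-1}=\tau_j+\beta_j$, the first inequality and (A.3) give monotonicity from $2$.

*The first step.* At $n=1$, output the constant $\kappa(1+|Y_1|)$ with $\kappa=2+2\sigma_0$. Since $|\mathbb EY|\,\mathbb E(1+|Y|)\le V$,
$$
r_1(M)-\mathbb EY^2\ge(\kappa^2-2\kappa)V\ge4\sigma_0^2V\ge\sigma_0^2D=r_2(M)-\mathbb EY^2 .
$$
The risk $r_1(M)$ is finite.

*Risk bound.* If $\tilde a$ is the truncation of $a$ to $[-b,b]$, then $(y-\tilde a)^2\le(y-a)^2+(|y|-b)_+^2$. Indeed, truncation moves $a$ away from $y$ only when both lie beyond the same endpoint, and then $|y-\tilde a|=|y|-b$. Hence
$$
\mathbb ER(g_j)\le r_{k_j}(A)+\mathbb E(|Y|-b_j)_+^2 .
$$
By (A.3) and (A.4), $r_n(M)$ exceeds $\mathbb ER(g_j)$ by at most $16(1+D)\tau_{j-1}\le144(1+\mathbb EY^2)\tau_{j-1}$. $\square$

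**Proof of Corollary 3.** Let $A$ average the responses over the cells of a cubic partition with side length $n^{-1/(2d)}$, predicting zero on empty cells. This deterministic estimate satisfies $r_n(A)\to R^*$ for every law with $\mathbb EY^2<\infty$ (Györfi et al., 2002, Theorem 4.2). Apply Theorem 4 with $b_j=2^{j/8}$. Both remainder terms vanish, and $r_n(M)-R^*$ is the stated mean squared error. $\square$

**Proof of Theorem 5.** Put $D=\mathbb EG\,\mathbb EF^p$. By Assumption $\mathcal{EP}$(i) and Cauchy–Schwarz, every hypothesis has an integrable loss. Let $g_j$ be the output of $A$ on $Z_1',\dots,Z'_{k_j}$. Let $f_j$ equal $g_j$ with probability $\lambda_j$ and $f_{j-1}$ otherwise, so that $f_j\in\mathcal H_j$.

For $n\ge1$, output a draw from $\nu(f_j,3\tau_jF(Z_1)^p)$, where $j=j(n)$. By Assumption $\mathcal{EP}$(ii),
$$
r_n(M)=\mathbb ER(f_j)+3\tau_jD. \tag{A.5}
$$

Condition on $f_{j-1}$ and $g_j$. Cauchy–Schwarz and $F\ge1$ give $|\Delta_j|\le b_j\sqrt D$. Split $\xi_j$ according to whether $F\le u$ or $F>u$, where $u=k_j^{1/p}$. Bound the sampling error of the first part by its standard deviation, and that of the second by twice its absolute mean. This gives
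$$
\mathbb E|e_j|\le b_ju\sqrt{\mathbb EG/k_j}+2b_j\sqrt{\mathbb EG\;\mathbb E[F^2\mathbf 1\{F>u\}]}\le3b_jk_j^{-\gamma}\sqrt D,
$$
where we used $F^2\mathbf 1\{F>u\}\le u^{2-p}F^p$. Since $b_j^2k_j^{-\gamma}=\beta_j^2$, Lemma 2 and (6) yield
$$
\mathbb ER(f_j)\le\mathbb ER(f_{j-1})+3\beta_jD,\qquad \mathbb ER(f_j)\le r_{k_j}(A)+\beta_j(1+3\sqrt D).
$$
Together with (A.5), the first inequality gives monotonicity. The second gives the risk bound, since $1+3\sqrt D\le3(1+D)$. $\square$

**Proof of Proposition 1.** Suppose such a learner exists, with output $\hat h_n$. If $P$ has mean $\mu$, then
$$
r_n=\mathbb E\hat h_n^2-2\mu\,\mathbb E\hat h_n+\mathbb EZ^2 .
$$
Fix $n\ge N$ and $u\in\mathbb R$. Apply $r_{n+1}\le r_n$ to the law that mixes $P$, with weight $1-\varepsilon$, and a point mass at $u/\varepsilon$. As $\varepsilon\downarrow0$, its mean tends to $\mu+u$, and the laws of the bounded outputs converge in total variation. Thus, under $P$,
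$$
\mathbb E\hat h_{n+1}^2-\mathbb E\hat h_n^2\le2(\mu+u)\,(\mathbb E\hat h_{n+1}-\mathbb E\hat h_n)\qquad\text{for all }u .
$$
This forces $\mathbb E\hat h_{n+1}=\mathbb E\hat h_n$.

Let $h^*$ be the projection of $\mu$ on $[-1,1]$. Since $R(h)-R^*\ge(h-h^*)^2$, consistency now implies $\mathbb E\hat h_N=h^*$. Take $P(Z=2)=s=1-P(Z=0)$. Then $\mathbb E\hat h_N$ is a polynomial in $s\in[0,1]$, whereas $h^*=\min\{2s,1\}$ is not. $\square$

**Proof of Theorem 6.** Fix a strictly positive density $q_0$, and put $s_j=2^{1-j}\log2$.

*Aggregation.* At stage $j\ge1$, let $k=2^{j-1}$ and let $g_j$ be the output of $A$ on $S_k$. Place prior weight $1/2$ on each of $q_{j-1}$ and $g_j$. For $0\le i\le k$, let $\bar q_i$ be the posterior predictive density after observing $Z_{k+1},\dots,Z_{k+i}$. Define
$$
q_j=\frac1{k+1}\sum_{i=0}^k\bar q_i .
$$
This density is strictly positive and uses only $S_{2^j}$.

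Write $q(z)$ for $q(y\mid x)$. The product of the predictive densities is the equal mixture of the two likelihoods. Hence, for either choice of $f\in\{q_{j-1},g_j\}$,
$$
\sum_{i=0}^k\log\frac{p}{\bar q_i}(Z_{k+i+1})\le\log2+\sum_{i=0}^k\log\frac pf(Z_{k+i+1}).
$$
Each term has an integrable negative part, so we may take expectations. Convexity of $R$ and $\log2/(k+1)\le s_j$ then give
$$
\mathbb ER(q_j)\le\min\{\mathbb ER(q_{j-1}),\,r_k(A)\}+s_j. \tag{A.6}
$$

*Perturbation.* Given a strictly positive $q$ and $s>0$, let $a(x)=\int_Eq(y\mid x)\,\mu(\mathrm dy)\in(0,1)$. Define $t(x)>0$ by
$$
1+2a(1-a)(\cosh t-1)=e^{2s}.
$$
Put
$$
q^\pm(y\mid x)=\frac{q(y\mid x)\,e^{\pm t(x)\mathbf 1_E(y)}}{c_\pm(x)},\qquad c_\pm=1-a+ae^{\pm t}.
$$
Direct multiplication gives $c_+c_-=e^{2s}$. Therefore
$$
\tfrac12(\log q^++\log q^-)=\log q-s
$$
at every $(x,y)$, and $\tfrac12\{R(q^+)+R(q^-)\}=R(q)+s$ under every $P$.

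*The learner.* Let $j=\lfloor\log_2n\rfloor$, with $j=0$ when $n=0$. Output $q_j^+$ or $q_j^-$ with equal probability, using $s=s_j$. Then $r_n(M)=\mathbb ER(q_j)+s_j$. Since $s_{j-1}=2s_j$, inequality (A.6) gives monotonicity. For $n\ge2$ it also gives $r_n(M)\le r_k(A)+2s_j$, and $2s_j<8\log2/n<6/n$. $\square$

**Proof of Corollary 4.** We first verify Assumption $\mathcal{EP}$. Let $\mathbf e_i$ denote the coordinate vectors.

In (a), take $F=1+\|x\|+|y|$, $G=\|x\|^2$ and $\mathcal H_j=\{\|\theta\|\le j\}$. Part (i) holds with $b_j=4j^2$. The uniform distribution on the $2d$ points $\theta\pm\sqrt{ds}\,\mathbf e_i$ increases the loss by exactly $s\|x\|^2$, which is part (ii).

In (b), take $F=1+\|T\|$ and $G=1$. Part (i) holds on each compact parameter set. Choose a compact exhaustion and repeat its members often enough that $b_j=O(j)$. For part (ii), the uniform distribution on $\theta\pm t\mathbf e_1$ increases the loss by
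$$
\chi(t)=\tfrac12\{\psi(\theta+t\mathbf e_1)+\psi(\theta-t\mathbf e_1)\}-\psi(\theta),
$$
which does not depend on $z$. Let $(-t^*,t^*)$ be the interval on which $\chi$ is finite. By minimality, $\chi$ is even and strictly convex there, with $\chi(0)=0$.

We claim that $\chi(t)\to\infty$ as $t\uparrow t^*$. If $t^*=\infty$, this follows from strict convexity. If $t^*<\infty$, it follows because $\psi$ is lower semicontinuous by Fatou's lemma and is infinite outside its open domain. Hence $\chi(t)=s$ has a unique solution $t\ge0$, which is measurable in $(\theta,s)$.

In both cases $b_j$ grows polynomially, so $\beta_j$ is summable. Fix a countable dense set of parameters. Let the candidates $g_j\in\mathcal H_j$ visit each of its elements infinitely often. By Theorem 5, $r_n(M)$ is nonincreasing, and its limit is at most $R(\theta)$ for each such element $\theta$. Since $R$ is continuous, the limit is $R^*$. $\square$
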